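\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{char}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\up}[1]{^{\langle #1\rangle}}
\newcommand{\tF}{\widetilde F}

\begin{document}

\title[Grothendieck Conjecture for solvable quotients]
{A local analogue of the Grothendieck Conjecture for solvable quotients of bounded length}
\author{Claude}
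\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrashkin proved that an isomorphism between the Galois groups of the maximal $p$-extensions of two local fields comes from a field isomorphism if it respects the ramification filtrations. We show that the same statement holds for the maximal $m$-step solvable $p$-extensions if and only if $m\ge3$, and for the maximal $m$-step solvable extensions if and only if $m\ge4$. The fields may have characteristic $0$ or $p$. The positive part is deduced from a theorem on arbitrary homomorphisms which respect the filtrations up to a bounded shift. The metabelian pro-$p$-quotient still determines the field functorially, and in characteristic $p$ we find all its filtered automorphisms.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a prime number $p$. A local field will mean a complete discrete valuation field $E$ with finite residue field of characteristic $p$. We fix a separable closure $E_\sep$ and put $\Gamma_E=\Gal(E_\sep/E)$. If $E\subset P\subset E_\sep$, then $P^{[m]}$ is the maximal Galois extension of $P$ with solvable group of derived length $\le m$, and $P^{[m]}(p)$ is the maximal $p$-extension of $P$ inside it. For $P=E$ their Galois groups are denoted by $\Gamma_E^{[m]}$ and $\Gamma_E^{[m]}(p)$. Each quotient $G$ of $\Gamma_E$ has ramification subgroups $G^{(x)}$, $x\ge0$, in the upper numbering.

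Let $E,K$ be local fields and let $M/E$ be a Galois extension with group $G$. Call a field embedding $\mu:M\to K_\sep$ \emph{admissible} if it restricts to a continuous embedding $E\to K$ and the finite extension $K/\mu(E)$ is separable. Such an embedding gives a homomorphism
$$\mu^*:\Gamma_K\longrightarrow G,\qquad \sigma\mapsto\mu^{-1}\sigma\mu .$$
We say that a continuous homomorphism $g:\Gamma_K\to G$ is \emph{compatible with ramification} if there are real numbers $e>0$ and $c\ge0$ such that
$$G^{(x+c)}\subset g\bigl(\Gamma_K^{(ex)}\bigr)\subset G^{(x-c)}\qquad\text{for all sufficiently large }x.$$
This holds for $\mu^*$, with $e$ the ramification index of $K/\mu(E)$. Finally, a Galois extension $P/E$ is \emph{deeply ramified} if $\Gal(P/E)^{(x)}\ne1$ for all $x$, cf.\ [CG]. Examples are $E^{[1]}(p)$ and any ramified $\Z_p$-extension.

Our main theorem is the following.

\begin{thmA}
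Let $E,K$ be local fields, let $P/E$ be a deeply ramified Galois extension and let $M=P^{[2]}(p)$. If a continuous homomorphism $g:\Gamma_K\to\Gal(M/E)$ is compatible with ramification, then $g=\mu^*$ for a unique admissible embedding $\mu:M\to K_\sep$.
\end{thmA}

An isomorphism $\Gal(M'/K)\to\Gal(M/E)$ will be called \emph{filtered} if it identifies the ramification subgroups with equal indices. It will be called \emph{geometric} if it is induced by a field isomorphism $M\to M'$ which maps $E$ continuously onto $K$. Theorem A, together with some examples, determines the solvable quotients for which these two notions coincide.

\begin{thmB}
Let $E,K$ be local fields.

{\rm a)} If $m\ge3$, every filtered isomorphism $\Gamma_K^{[m]}(p)\to\Gamma_E^{[m]}(p)$ is geometric, and the field isomorphism inducing it is unique.

{\rm b)} If $m\ge4$, the same is true for filtered isomorphisms $\Gamma_K^{[m]}\to\Gamma_E^{[m]}$.

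{\rm c)} For every $E$, the groups $\Gamma_E^{[m]}(p)$ with $m=1,2$ and $\Gamma_E^{[m]}$ with $m=1,2,3$ have filtered automorphisms which are not geometric.
\end{thmB}

The base field itself can be recovered one step earlier.

\begin{thmC}
{\rm a)} To every filtered isomorphism $g:\Gamma_K^{[2]}(p)\to\Gamma_E^{[2]}(p)$ one can attach a continuous field isomorphism $\nu_g:E\to K$, in such a way that $\nu_{gg'}=\nu_{g'}\nu_g$ and $\nu_{\mu^*}=\mu|_E$.

{\rm b)} Suppose $\ch E=p$. Then $g$ is the composition of a geometric isomorphism and an automorphism which preserves all closed normal subgroups and is trivial on the maximal abelian quotient. If $H=\Gamma_E^{[1]}(p)$ and $I$ is the augmentation ideal of $\Z_p[[H]]$, then the group of filtered automorphisms of $\Gamma_E^{[2]}(p)$ modulo inner ones is
$$\bigl((1+I)/H\bigr)\rtimes\Aut E .$$
\end{thmC}

The abelian quotient does not determine the field. For $p\ge5$ the logarithm shows that the two ramified quadratic extensions of $\Q_p$ have isomorphic filtered abelianised Galois groups.

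Mochizuki [Mo1] proved that filtered isomorphisms of absolute Galois groups are geometric in characteristic $0$. Abrashkin treated both characteristics for $p>2$ in [Ab1]. In [Ab2, Theorem A] he included $p=2$ and passed to the maximal pro-$p$-quotients. That theorem follows from Theorem B a) on taking the limit over $m$. For full absolute Galois groups in characteristic $0$, Hodge--Tate criteria for an open homomorphism to come from a field embedding are given in [Mo2] and [Ho], and more general residue fields are considered in [MT].

The closest earlier work on solvable quotients is due to Hyeon [Hy]. It concerns the groups $\Gamma_E^{[m]}$ in characteristic $0$. Hyeon proves that the filtered group $\Gamma_E^{[2]}$ determines the isomorphism class of $E$, and that a filtered isomorphism of $(m+2)$-step quotients induces a geometric isomorphism of $m$-step quotients. He leaves open whether the loss of two steps can be reduced, and whether the $2$-step quotients admit non-geometric filtered isomorphisms. Theorem B answers both questions. Apart from Theorem C b), we do not determine the full groups of filtered automorphisms in the exceptional cases of Theorem B c).

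Unlike [Ab2], we use neither explicit generators of ramification subgroups nor the field of norms. The proof of Theorem A has three parts.

Firstly, put $L=P^{[1]}(p)$. By class field theory $g$ gives maps between unit groups, and we differentiate these maps at $1$. The result is a bounded equivariant additive map $\phi:L\to K_\sep$. In characteristic $0$ this is a form of Mochizuki's reconstruction of the additive group. We then show that every such additive map is semilinear over $P$. This uses Tate's computation of $H^1(\Gamma_F,\mathbb C_p)$ in characteristic $0$ and Artin--Schreier equations with large poles in characteristic $p$.

Secondly, a semilinear map is given by a bounded measure on $\Gal(L/P)$. Estimates of traces in the manner of [Ta] and [CG] show that the measure is concentrated at one point. So $\phi$ is a multiple of a field embedding.

Thirdly, we recover the maps of unit groups from their derivatives, which gives the remaining layer $M/L$. The use here of logarithmic differentials and of separable extensions close to inseparable ones was suggested by [Ab2, \S\S3--4], as was the use of the Cartier operator in Theorem C.

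The examples with $m=2$ are modelled on the normal automorphisms of free metabelian pro-$p$-groups studied by Romanovskii and Boluts [RB]; see also [Ro].

All maps are composed from right to left, and $[a,b]=aba^{-1}b^{-1}$. Unless otherwise stated, finite extensions of a local field lie in its fixed separable closure.

\section{Ramification and class field theory}

\subsection{Herbrand functions}
We equip $E$ with a valuation $v$, which may be any positive real multiple of the normalised one, and extend $v$ to the completed algebraic closure. Let $F/E$ be a finite extension with uniformiser $\pi_F$ and group of principal units $U_F$. For $r>0$ put
$$\Gamma_F\up r=\Gamma_F^{(r/v(\pi_F))},\qquad U_F\up r=\{w\in F\mid v(w-1)\ge r\}.$$
The first notation is also used for quotients of $\Gamma_F$. In this numbering the Herbrand function is
$$\psi_{F/E}(r)=\int_0^r\frac{dx}{[\Gamma_E\up x:\Gamma_E\up x\cap\Gamma_F]},$$
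and, cf.\ [Se1, Ch.~IV] and [Wi, \S1],
\begin{equation}\label{herb}
\Gamma_E\up r\cap\Gamma_F=\Gamma_F\up{\psi_{F/E}(r)} .
\end{equation}
The function $\psi_{F/E}$ is increasing and convex, its slopes are at most $1$, and $\psi_{F_1/E}=\psi_{F_1/F}\psi_{F/E}$. For large $r$ we have $\psi_{F/E}(r)=r-\delta_{F/E}$, where
$$\delta_{F/E}=v(\mathcal D_{F/E})+v(\pi_F)-v(\pi_E)$$
and $\mathcal D_{F/E}$ is the different. In particular,
\begin{equation}\label{trace}
v(\Tr_{F/E}z)\ge v(z)+\delta_{F/E}-v(\pi_E)\qquad(z\in F).
\end{equation}
If $\Gamma_E\up r\not\subset\Gamma_F$, the above integrand is at most $1/2$ on $(0,r]$. Therefore
\begin{equation}\label{cond}
\Gamma_E\up r\subset\Gamma_F\qquad\text{for }r>2\delta_{F/E}.
\end{equation}

The next lemma is well known, cf.\ [Ta], [CG].

\begin{lemma}\label{deep}
Let $P/E$ be a deeply ramified Galois extension. Then all $\Gal(P/E)\up r$ are infinite pro-$p$-groups. If $F/E$ is finite Galois, then $\delta_{FF_0/F_0}\to0$ as $F_0$ runs over the finite Galois extensions of $E$ in $P$.
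\end{lemma}

\begin{proof}
The groups $\Gal(P/E)\up r$ are non-trivial, decreasing, and have trivial intersection. So they are infinite. Choose $r$ with $\Gamma_E\up r\subset\Gamma_F$. The integrands defining $\psi_{F_0/E}$ and $\psi_{FF_0/E}$ agree for $x\ge r$. Hence
$$\delta_{FF_0/F_0}=\delta_{FF_0/E}-\delta_{F_0/E}\le r/|\Gal(F_0/E)\up r|\longrightarrow0.\qedhere$$
\end{proof}

\subsection{The groups $A_F$}
For $E\subset P\subset E_\sep$ put $A_P=\Gal(P^{[1]}(p)/P)$. If $F/E$ is finite, class field theory identifies $A_F$ with the pro-$p$-completion $\pi_F^{\Z_p}\times U_F$ of $F^\times$, and the image of $\Gamma_F\up r$ with $U_F\up r$. For $F\subset F_1$, the embedding $\Gamma_{F_1}\subset\Gamma_F$ induces the norm $N_{F_1/F}$, and the transfer induces the inclusion $A_F\subset A_{F_1}$. In general $A_P=\varprojlim A_F$ with respect to norms, where $F\subset P$.

If $F_1/F$ is Galois with group $\Delta$, then
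\begin{equation}\label{h90}
A_{F_1}^\Delta=A_F,\qquad H^1(\Delta,A_{F_1})=1 .
\end{equation}
Indeed, the subgroups $F^\times\otimes\Z_{(p)}\subset A_F$ have these properties by Hilbert's Theorem 90, and the quotient $\Z_p/\Z_{(p)}$ is uniquely divisible.

\begin{lemma}\label{nofix}
Let $P/E$ be Galois and let $S\subset\Gal(P/E)$ be an infinite closed pro-$p$-subgroup. Then $A_P^S=1$.
\end{lemma}

\begin{proof}
Let $(a_F)\in A_P^S$. Take finite Galois extensions $F\subset F_1$ of $E$ in $P$. Let $\Delta$ be the image of $S\cap\Gal(P/F)$ in $\Gal(F_1/F)$, and put $F_2=F_1^\Delta$. By \eqref{h90} we have $a_{F_1}\in A_{F_2}$, so $a_F=(N_{F_2/F}a_{F_1})^{|\Delta|}$. As $F_1$ grows, $|\Delta|$ becomes an arbitrarily large power of $p$. Hence $a_F=1$.
\end{proof}

\subsection{Normalisation of valuations}
Let $\iota:E_\sep\to K_\sep$ be an embedding which maps $E$ continuously into $K$. Then $v(\iota x)=\kappa v(x)$ for some $\kappa>0$. If $p^j$ is the inseparability degree of $K/\iota E$, its maximal separable subextension is $K^{p^j}$. Raising to the power $p^j$ commutes with the Galois action and multiplies $v$ by $p^j$. So \eqref{herb} gives a constant $\delta$ such that
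\begin{equation}\label{emb}
\iota^*(\Gamma_K\up r)=\Gamma_E\up{p^jr/\kappa+\delta}\qquad\text{for large }r .
\end{equation}

Now let $M\supset E^{[1]}(p)$ be Galois over $E$ with group $G$, and let $g:\Gamma_K\to G$ be compatible with ramification. We always normalise the valuations by $v(\pi_E)=1$ and $v(\pi_K)=1/e$. After increasing $c$, we have
\begin{equation}\label{comp}
G\up{r+c}\subset g(\Gamma_K\up r)\subset G\up{r-c}\qquad\text{for all }r>c .
\end{equation}
The induced map $g_E:A_K\to A_E$ therefore satisfies
\begin{equation}\label{compU}
U_E\up{r+c}\subset g_E(U_K\up r)\subset U_E\up{r-c}\qquad\text{for all }r>c .
\end{equation}

\begin{lemma}\label{scale}
{\rm a)} $\ch E=\ch K$.

{\rm b)} Let $\iota$ be as above and suppose that $\iota^*$ induces $g_E$. Then $\iota$ preserves $v$ if and only if $K/\iota E$ is separable.
\end{lemma}

\begin{proof}
a) Fix $R>0$ and let $r$ be large. In characteristic $p$ the group $U\up r/U\up{r+R}$ is killed by $p$. In characteristic $0$ it is not, provided $R$ is large enough. By \eqref{compU} this behaviour is the same for $E$ and $K$.

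b) Comparison of \eqref{emb} and \eqref{compU} gives $\kappa=p^j$.
\end{proof}

\section{Bounded systems of group morphisms}

In this section $L/E$ is a Galois extension with group $H$, and $\gamma:\Gamma_K\to H$ is a continuous homomorphism. The group $\Gamma_K$ acts on $L$ through $\gamma$.

\subsection{Definitions}
Fix a finite extension $E_*$ of $E$ in $L$; unless stated otherwise, $E_*=E$. Let $\cF$ be the set of finite Galois extensions of $E$ in $L$ which contain $E_*$. For $F\in\cF$ define the finite Galois extension $\tF/K$ by $\Gamma_{\tF}=\gamma^{-1}(\Gal(L/F))$.

\begin{defn}
A \emph{bounded system} is a family of continuous $\Gamma_K$-equivariant homomorphisms $\beta_F:A_{\tF}\to A_F$, $F\in\cF$, which commute with norms and satisfy, for some $c\ge0$ independent of $F$,
\begin{equation}\label{bdd}
\beta_F\bigl(U_{\tF}\up{\psi_{\tF/K}(r)}\bigr)\subset U_F\up{\psi_{F/E}(r-c)}\qquad\text{for all }r>c .
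\end{equation}
It is \emph{regular} if the $\beta_F$ also commute with the inclusions $A_{\tF}\subset A_{\tF_1}$ and $A_F\subset A_{F_1}$.
\end{defn}

Bounded systems form a group under pointwise multiplication, and so do regular systems.

\begin{defn}
$\cH(\gamma)$ is the $K$-vector space of additive $\Gamma_K$-equivariant maps $f:L\to K_\sep$ for which there is a constant $C$ with $v(f(x))\ge v(x)-C$ for all $x\in L$.
\end{defn}

Note that $f(F)\subset\tF$ for $f\in\cH(\gamma)$.

\subsection{The derivative of a bounded system}
Choose sequences $t_n\in E^\times$ and $u_n\in K^\times$ tending to $0$, with $v(t_n)-v(u_n)$ bounded. Choose also a non-principal ultrafilter $\omega$ on $\mathbb N$. In sections 2 and 5, limits in $n$ and the symbol $o(1)$ refer to $\omega$.

Let $\beta$ be a bounded system. For $y\in\tF$ and large $n$ write
$$\beta_F(1+u_ny)=1+t_nd_{F,n}(y).$$
By \eqref{bdd} there is a constant $c_1$, independent of $F$, such that for any real $r$ and all $n\ge n(F,r)$,
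\begin{equation}\label{dbound}
v(y)\ge r-\delta_{\tF/K}\quad\Longrightarrow\quad v(d_{F,n}(y))\ge r-c_1-\delta_{F/E}.
\end{equation}
Since $F$ is locally compact, the limit $d_F(y)=\lim_\omega d_{F,n}(y)$ exists. It satisfies the same estimate.

\begin{prop}\label{deriv}
The maps $d_F:\tF\to F$ are additive, continuous and $\Gamma_K$-equivariant, and they commute with traces. If $y_n\to y$ in $\tF$, then
$$\beta_F(1+u_ny_n)=1+t_n(d_F(y)+o(1)).$$
\end{prop}

\begin{proof}
We have $1+u_ny_n=(1+u_ny)(1+u_n\varepsilon_n)$ with $\varepsilon_n\to0$, so the last assertion follows from \eqref{dbound}. Apply it to
$$(1+u_ny)(1+u_ny')=1+u_n(y+y'+o(1)),\qquad N(1+u_ny)=1+u_n(\Tr y+o(1)).$$
This gives additivity and compatibility with traces. Continuity follows from \eqref{dbound}. Equivariance holds because $t_n\in E$ and $u_n\in K$.
\end{proof}

\subsection{Transposition}
Fix non-trivial continuous characters $\Psi_E:E\to\mathbb R/\Z$ and $\Psi_K:K\to\mathbb R/\Z$. The pairings
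$$(x,y)_F=\Psi_E(\Tr_{F/E}xy),\qquad (x,y)_{\tF}=\Psi_K(\Tr_{\tF/K}xy)$$
identify $F$ and $\tF$ with their Pontryagin duals.

\begin{prop}\label{transp}
There is a unique $f_\beta\in\cH(\gamma)$ such that $(f_\beta(x),y)_{\tF}=(x,d_F(y))_F$ for all $F\in\cF$, $x\in F$ and $y\in\tF$.
\end{prop}

\begin{proof}
The formula defines an additive equivariant map $F\to\tF$ for each $F$. These maps commute with inclusions because the $d_F$ commute with traces. It remains to bound the resulting map on $L$.

We have $0\le v(\mathcal D_{F/E})-\delta_{F/E}<v(\pi_E)$. So there is a constant $c_2$, independent of $F$ and $r$, such that the annihilator of $\{y\in F\mid v(y)\ge r-\delta_{F/E}\}$ lies between the ideals $\{v\ge-r+c_2\}$ and $\{v\ge-r-c_2\}$. The same holds for the extensions $\tF/K$. For $x\in F^\times$ take $r=c_1+c_2-v(x)$. By \eqref{dbound}, $f_\beta(x)$ annihilates all $y$ with $v(y)\ge r-\delta_{\tF/K}$. Hence $v(f_\beta(x))\ge v(x)-c_1-2c_2$.
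\end{proof}

\subsection{The system attached to a homomorphism}
Let $M=L^{[1]}(p)$, $G=\Gal(M/E)$ and $G_F=\Gal(M/F)$. For $F\in\cF$ the maximal abelian pro-$p$-quotient of $G_F$ is $A_F$. So a continuous homomorphism $g:\Gamma_K\to G$ lifting $\gamma$ induces maps $g_F:A_{\tF}\to A_F$.

\begin{prop}\label{sys}
Suppose that $g$ satisfies \eqref{comp}.

{\rm a)} $(g_F)$ is a bounded system, and the corresponding element $\phi\in\cH(\gamma)$ satisfies $\phi(1)\ne0$.

{\rm b)} If $\Gal(L/E_*)\subset\gamma(\Gamma_K)$, the system $(g_F)_{F\supset E_*}$ is regular.
\end{prop}

\begin{proof}
a) Equivariance and compatibility with norms are clear. Since $g$ maps $\Gamma_K\up r\cap\Gamma_{\tF}$ into $G\up{r-c}\cap G_F$, condition \eqref{bdd} follows from \eqref{herb}.

Let $x\in E$. By \eqref{compU}, for large $n$ we have $1+t_nx=g_E(1+u_ny_n)$ with a bounded sequence $y_n\in K$. By proposition \ref{deriv}, $x=d_E(\lim_\omega y_n)$. Thus $d_E$ is surjective, and the character $(\phi(1),y)_K=\Psi_E(d_E(y))$ of $K$ is non-trivial.

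b) For $F\subset F_1$ in $\cF$ the map $g$ induces a bijection $\Gamma_{\tF}/\Gamma_{\tF_1}\to G_F/G_{F_1}$. Therefore it commutes with the transfer.
\end{proof}

The following is a counterpart of a theorem of Shmel'kin [Sh] on free solvable groups.

\begin{prop}\label{conj}
Let $g,g':\Gamma_K\to G$ be continuous homomorphisms lifting $\gamma$, with $g_F=g'_F$ for all $F\in\cF$. Then $g$ and $g'$ are conjugate by an element of $A_L$.
\end{prop}

\begin{proof}
The function $\xi(\sigma)=g(\sigma)g'(\sigma)^{-1}$ is a $1$-cocycle with values in $A_L$. Its image $\xi_F$ in $A_F$ is trivial on $\Gamma_{\tF}$. So $\xi_F$ is a cocycle of $\Gal(\tF/K)$, which $\gamma$ embeds into $\Gal(F/E)$. By \eqref{h90}, the compact set
$$\{a\in A_F\mid \xi_F(\sigma)=a/\sigma(a)\text{ for all }\sigma\in\Gamma_K\}$$
is non-empty. These sets form a projective system. Any element $a\in A_L$ of the limit satisfies $g(\sigma)=ag'(\sigma)a^{-1}$.
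\end{proof}

\section{Semilinearity of bounded equivariant maps}

Let $P/E$ be any Galois extension, possibly trivial. Put $L=P^{[1]}(p)$ and $M=P^{[2]}(p)$. Let $g:\Gamma_K\to\Gal(M/E)$ satisfy \eqref{comp}, let $\gamma$ be its projection to $H=\Gal(L/E)$, and let $\phi$ be given by proposition \ref{sys}.

\begin{prop}\label{semi}
There is a $\Gamma_K$-equivariant field embedding $\nu:P\to K_\sep$, preserving $v$, such that
\begin{equation}\label{sl}
f(ax)=\nu(a)f(x)\qquad\text{for all }f\in\cH(\gamma),\ a\in P,\ x\in L .
\end{equation}
\end{prop}

It suffices to find, for each $a\in P\setminus\{0,1\}$, an element $\nu(a)$ satisfying \eqref{sl} for all $f$ and $x$. Indeed, taking $f=\phi$, we then see that $\nu(a)=\phi(a)/\phi(1)$ and that $\nu$ is an equivariant ring homomorphism. The difference $v(\nu(a))-v(a)$ is a homomorphism $P^\times\to\mathbb R$ which is bounded below, so it vanishes.

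Fix $a$ and a field $F_0\in\cF$ with $a\in F_0\subset P$. Given $f$ and $x$, choose $F\in\cF$ containing $F_0$ and $x$. By lemma \ref{scale} there are two cases.

\subsection{Characteristic $0$}
Let $\mathbb C_F$ be the completion of $F_\sep$. For a continuous homomorphism $\eta:\Gamma_F\to\Q_p$, viewed as a character of $A_F$, define $s(\eta)\in F$ by
$$\eta(w)=\Tr_{F/\Q_p}(s(\eta)\log w),\qquad w\in U_F .$$
Every element of $F$ has the form $s(\eta)$, and $s(\eta)$ is unchanged by restriction to a finite extension.

By Tate [Ta, \S3.3], $H^1(\Gamma_F,\mathbb C_F)$ is one-dimensional over $F$, spanned by the logarithm of the cyclotomic character. The class of $\eta$ is $\pm s(\eta)$ times this generator, where the sign depends only on the normalisation of the reciprocity map; see [Se2, Ch.~III, Appendix], or [Ka, Ch.~II, Theorem 1.4.1] for the trivial representation. Thus, for any $p$-adic field $F$ and any $x_i\in F$,
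\begin{equation}\label{tate}
\sum x_i\eta_i\ \text{ is a coboundary in }\mathbb C_F\quad\Longleftrightarrow\quad\sum x_is(\eta_i)=0 .
\end{equation}

Choose characters $\eta_1$ of $A_E$ and $\eta_a$ of $A_{F_0}$ with $s(\eta_1)=1$ and $s(\eta_a)=a$. Both are trivial on $\Gal(E_\sep/L)$, so we may put $\tilde\eta_i=\eta_i\circ\gamma$. By \eqref{compU}, $s(\tilde\eta_1)\ne0$. By \eqref{tate} there is a $z\in\mathbb C_E$ such that
$$\tau z-z=ax\,\eta_1(\tau)-x\,\eta_a(\tau)\qquad(\tau\in\Gamma_F).$$
This element is fixed by $\Gal(E_\sep/L)$. By the Ax--Sen--Tate theorem [Ax] it lies in the completion $\widehat L$.

The map $f$ extends by continuity to an equivariant $\Q_p$-linear map $\widehat L\to\mathbb C_K$. Hence the cocycle $f(ax)\tilde\eta_1-f(x)\tilde\eta_a$ of $\Gamma_{\tF}$ is the coboundary of $f(z)$. Applying \eqref{tate} to $\tF$, we obtain \eqref{sl} with $\nu(a)=s(\tilde\eta_a)/s(\tilde\eta_1)$.

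\subsection{Characteristic $p$}
Let $t=\pi_E$ and let $\partial$ be the derivation $d/d\pi_K$ of $K_\sep$. In this subsection $O(1)$ denotes a quantity bounded as $n\to\infty$.

For $i\in\{1,a\}$ choose $y_{i,n}\in L$ with
$$y_{i,n}^p-y_{i,n}=i^pt^{1-pn},$$
and put $\chi_{i,n}(\tau)=\tau y_{i,n}-y_{i,n}$. Then $\chi_{1,n}$ is an $\F_p$-valued character of $H$, and $\chi_{a,n}$ is one of $\Gal(L/F_0)$. The characters $\chi_{i,n}\circ\gamma$ come in the same way from equations
$$\tilde y_{i,n}^{\,p}-\tilde y_{i,n}=b_{i,n},\qquad b_{1,n}\in K,\quad b_{a,n}\in\tF_0 .$$
We choose the $b_{i,n}$ with poles of the smallest possible order. If this order is positive, it is prime to $p$ and equals the ramification break of the character. So \eqref{herb} and \eqref{comp} give $v(b_{a,n})\ge-pn+O(1)$ and $v(b_{1,n})=-pn+O(1)$. Consequently
\begin{equation}\label{est}
v(y_{i,n}),\ v(\tilde y_{i,n})\ge-n+O(1),\qquad v(\partial b_{1,n})=-pn+O(1).
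\end{equation}

Put $z_n=x(y_{a,n}-ay_{1,n})\in L$. Then $z_n^p=x^p(y_{a,n}-a^py_{1,n})$. Since $f$ is bounded on the whole of $L$, we get $v(f(z_n)^p)\ge-n+O(1)$. For $\sigma\in\Gamma_{\tF}$ we have
$$\sigma f(z_n)-f(z_n)=f(x)\chi_{a,n}(\gamma\sigma)-f(ax)\chi_{1,n}(\gamma\sigma).$$
Therefore $w_n=f(z_n)-f(x)\tilde y_{a,n}+f(ax)\tilde y_{1,n}$ belongs to $\tF$. Taking $p$-th powers gives
$$w_n^p+f(x)^pb_{a,n}-f(ax)^pb_{1,n}=f(z_n)^p-f(x)^p\tilde y_{a,n}+f(ax)^p\tilde y_{1,n}.$$
The left side lies in the fixed field $\tF$, on which $\partial$ is a bounded operator. The right side has valuation $\ge-n+O(1)$. Hence
$$v\bigl(f(x)^p\,\partial b_{a,n}-f(ax)^p\,\partial b_{1,n}\bigr)\ge-n+O(1).$$
Put $q_n=\partial b_{a,n}/\partial b_{1,n}$; this sequence depends neither on $f$ nor on $x$. Dividing by $\partial b_{1,n}$ and using \eqref{est}, we obtain $f(x)^pq_n\to f(ax)^p$. The case $f=\phi$, $x=1$ shows that $q_n\to(\phi(a)/\phi(1))^p$. So \eqref{sl} holds with $\nu(a)=\phi(a)/\phi(1)$. This completes the proof of proposition \ref{semi}. \qed

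\section{The space $\cH(\gamma)$ in the deeply ramified case}

We keep the notation of section 3.

\begin{prop}\label{line}
If $P/E$ is deeply ramified, there is a $\Gamma_K$-equivariant field embedding $\mu_L:L\to K_\sep$, preserving $v$, such that $f=f(1)\mu_L$ for every $f\in\cH(\gamma)$.
\end{prop}

\begin{proof}
Extend $\nu$ to an embedding $\iota:E_\sep\to K_\sep$; it preserves $v$. Let $\rho:\Gamma_K\to H$ be induced by $\iota^*$. Since $\nu$ is equivariant, $\rho$ and $\gamma$ agree modulo $X:=\Gal(L/P)=A_P$. So $\Gamma_K$ acts on the set $X$ by
$$\sigma*h=\rho(\sigma)\,h\,\gamma(\sigma)^{-1}.$$
It also acts on the finite quotients $X_F=\Gal(PF/P)$, $F\in\cF$.

\smallskip
{\it 1st step: the measure attached to $f$.}
Let $f\in\cH(\gamma)$, with constant $C$. The embeddings $\iota h$, $h\in X_F$, form a $K_\sep$-basis of the space of $\nu$-semilinear maps $PF\to K_\sep$. So by proposition \ref{semi} there are unique $\lambda(h)\in K_\sep$ such that
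$$f(x)=\sum_{h\in X_F}\lambda(h)\,\iota(hx)\qquad(x\in PF).$$
By uniqueness, $\lambda(\sigma*h)=\sigma\lambda(h)$. For the same reason, if $F\subset F_1$, then $\lambda(h)$ is the sum of the $\lambda(y)$ over all $y\in X_{F_1}$ above $h$.

The values of $\lambda$ are bounded. Indeed, by lemma \ref{deep} there is an $F_0\in\cF$ with $F\cap P\subset F_0\subset P$ and $v(\mathcal D_{FF_0/F_0})\le2$. Let $(e_i)$ be an integral basis of $FF_0/F_0$ and let $(e_i^*)$ be the dual basis for the trace form. For $x\in PF$ we have $x=\sum_{i,h}h(xe_i^*)e_i$. Hence $\lambda(h)=\sum_i\iota(he_i^*)f(e_i)$, and
\begin{equation}\label{meas}
v(\lambda(h))\ge-C-2\qquad\text{for all }F\text{ and }h\in X_F .
\end{equation}

\smallskip
{\it 2nd step: stable points.}
Call a point of $X$ \emph{stable} if it is fixed by $\Gamma_K\up r$ for some $r$. We claim that if $h\in X_F$ and $\lambda(h)\ne0$, then there is a stable point above $h$.

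For $y\in X_{F_1}$ let $K_y$ be the fixed field of the stabiliser of $y$. Then $\lambda(y)\in K_y$, and
$$\lambda(h)=\sum_y\Tr_{K_y/K_h}\lambda(y),$$
where $y$ runs over representatives of the $\Gamma_{K_h}$-orbits above $h$. At least one term has valuation $\le v(\lambda(h))$. For this $y$, \eqref{trace} and \eqref{meas} bound $\delta_{K_y/K}=\delta_{K_y/K_h}+\delta_{K_h/K}$ independently of $F_1$. By \eqref{cond}, there is an $r$ independent of $F_1$ such that $\Gamma_K\up r$ has a fixed point in $X_{F_1}$ above $h$. These fixed points form a projective system of non-empty finite sets, and the claim follows.

\smallskip
{\it 3rd step: uniqueness of the stable point.}
If $h,h'\in X$ are stable, then $h'h^{-1}$ commutes with $\rho(\Gamma_K\up r)$ for large $r$. By \eqref{emb} and lemma \ref{deep}, the image of this group in $\Gal(P/E)$ is an infinite pro-$p$-group. So $h=h'$ by lemma \ref{nofix}.

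Since $\phi\ne0$, there is exactly one stable point $h_0$. For any $f$, the function $\lambda$ on $X_F$ vanishes outside the image of $h_0$. Thus $f=f(1)\,\iota h_0$. The embedding $\mu_L=\iota h_0$ is equivariant because it equals $\phi/\phi(1)$.
\end{proof}

\section{Regular systems in characteristic $p$}

In this section $E=k((t))$ with $v(t)=1$, and $K$ is a finite extension of $E$ in $E_\sep$, with the same valuation. The field $L\supset E^{[1]}(p)$ is Galois over $E$ with group $H$. We assume that $\gamma(\sigma)=\alpha(\sigma|_L)$, where $\alpha$ is a filtered automorphism of $H$, and we let $E_*$ be the fixed field of $\gamma(\Gamma_K)$. For Theorem A only $\alpha=\id$ is needed. Derivatives are taken with $t_n=u_n=t^{pn}$.

\subsection{A uniform estimate}
For $r>\delta_{K/E}$ we have
$$\psi_{\tF/K}(r-\delta_{K/E})\le\psi_{\tF/E}(r)\le\psi_{\tF/K}(r).$$
So, up to a change of $c$, condition \eqref{bdd} is equivalent to
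\begin{equation}\label{bdd2}
\beta_F\bigl(U_{\tF}\up{\psi_{\tF/E}(r)}\bigr)\subset U_F\up{\psi_{F/E}(r-c)}\qquad(F\in\cF,\ r>c).
\end{equation}
The field $\tF$ contains the fixed field of $\alpha^{-1}(\Gal(L/F))$, which has the same Herbrand function over $E$ as $F$. Hence $\psi_{\tF/E}\le\psi_{F/E}$. Since also $\psi_{F/E}(r-c)\ge\psi_{F/E}(r)-c$, we obtain, uniformly in $F$,
\begin{equation}\label{lip}
v(\beta_F(w)-1)\ge v(w-1)-c\qquad\text{if }w\in\tF,\ v(w-1)>c .
\end{equation}

\subsection{Logarithmic derivatives}
For a uniformiser $\varpi$ of $E$ put $\ell_\varpi(w)=w^{-1}dw/d\varpi$. If $F/E$ is finite, then $A_F/A_F^p=F^\times/F^{\times p}$. So $\ell_\varpi$ defines a homomorphism $A_F\to F$ with kernel $A_F^p$.

Let $\varpi_n$ be uniformisers of $E$ tending to $\varpi$, and let
\begin{equation}\label{theta}
\theta_n^p-t^{(p-1)n}\theta_n=\varpi_n .
\end{equation}
Then $\theta_n/t^n$ is a root of $Y^p-Y=\varpi_nt^{-pn}$, an equation with ramification break $pn-1$. For a fixed $F$ and large $n$, the extension $F(\theta_n)/F$ is therefore cyclic of degree $p$, with generator $h:\theta_n\mapsto\theta_n+t^n$.

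\begin{lemma}\label{calc}
Let $Q_n\in F[T]$ be polynomials of degree $<p$ tending to $Q=\sum q_jT^j\ne0$. Put $b_n=Q_n(\theta_n)$ and $b=\sum q_j^p\varpi^j$. Then $b\ne0$, and
$$N_{F(\theta_n)/F}\,b_n\to b,\qquad (hb_n/b_n)^p=1+t^{pn}(\ell_\varpi(b)+o(1)).$$
\end{lemma}

\begin{proof}
The elements $\varpi^j$, $0\le j<p$, form a basis of $F$ over $F^p$, so $b\ne0$. All conjugates of $\theta_n$ tend to $\theta=\varpi^{1/p}$. Hence $Nb_n\to Q(\theta)^p=b$ and $t^{-n}(hb_n-b_n)\to Q'(\theta)$. Finally, $Q'(\theta)^p=db/d\varpi$.
\end{proof}

\begin{prop}\label{key}
There is a uniformiser $\varpi$ of $E$ such that, for every regular system $\beta$,
$$d_F(\ell_\varpi(w))=\ell_t(\beta_F(w))\qquad(F\in\cF,\ w\in A_{\tF}).$$
\end{prop}

\begin{proof}
Let $\chi_n$ be the Artin--Schreier character of $H$ given by $t^{1-pn}$. The character $\chi_n\circ\alpha$ has the same break, so it is given by $\varpi_nt^{-pn}$ for some uniformiser $\varpi_n$. Put $\varpi=\lim_\omega\varpi_n$. Let $\tilde\theta_n$ solve \eqref{theta} for this sequence, and let $\theta_n$ solve it for the constant sequence $t$. Then $F_n=F(\theta_n)$ belongs to $\cF$, we have $\tF_n=\tF(\tilde\theta_n)$, and the two generators $h$ correspond to each other under $\gamma$.

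We may assume that $w\in\tF^\times$. Write $w=\sum_{j<p}a_j^p\varpi^j$ with $a_j\in\tF$, and put
$$w_n=\sum_{j<p}a_j\tilde\theta_n^j,\qquad b_n=\beta_{F_n}(w_n)\in A_{F_n}.$$
By lemma \ref{calc}, $Nw_n\to w$ and
$$(hw_n/w_n)^p=(1+t^{pn}\ell_\varpi(w))(1+t^{pn}o(1)).$$
Apply $\beta_{F_n}$. On the first factor it coincides with $\beta_F$, by regularity. The second factor is controlled by \eqref{lip}. We obtain
\begin{equation}\label{two}
Nb_n\to\beta_F(w)\ \text{ in }A_F/A_F^p,\qquad (hb_n/b_n)^p=1+t^{pn}\bigl(d_F(\ell_\varpi(w))+o(1)\bigr).
\end{equation}

The image of $F_n^\times$ is dense in $A_{F_n}$. So we can replace $b_n$ by an element of $F_n^\times$ without affecting \eqref{two}. Multiplication of $b_n$ by a power of $t$ does not affect \eqref{two} either. Thus we may assume that $b_n=Q_n(\theta_n)$, where $Q_n\in F[T]$ has degree $<p$ and the least valuation of its coefficients lies in $[0,1)$. Then $Q_n$ has a non-zero limit. Comparing lemma \ref{calc} with \eqref{two}, we find $b\in F^\times$ with $b\equiv\beta_F(w)\bmod A_F^p$ and $\ell_t(b)=d_F(\ell_\varpi(w))$.
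\end{proof}

\subsection{Extraction of $p$-th roots}

\begin{prop}\label{root}
Suppose that $\alpha=\id$. Let $\beta$ be a regular system such that $\beta_F(A_{\tF})\subset A_F^p$ for all $F\in\cF$. Then $\beta$ is the $p$-th power of a regular system.
\end{prop}

\begin{proof}
The groups $A_F$ are compact and torsion-free. So $\beta_F=(\beta'_F)^p$ for unique continuous homomorphisms $\beta'_F$. They are equivariant and commute with norms and inclusions. We verify \eqref{bdd2} for $\beta'$, with $c+1$ in place of $c$.

Let $r>c+1$, $n=\lceil r\rceil$ and $q=|k|$. Let $T_n\subset L$ be the abelian extension of $E$ whose norm group is generated by $t$, $k^\times$ and $U_E\up n$. It is fixed by $\Gamma_E\up r$. The slope of $\psi_{T_n/E}$ on $(j-1,j)$ is $q^{j-n}$ for $1\le j\le n$. Therefore $\psi_{T_n/E}(x+1)\ge p\,\psi_{T_n/E}(x)$ for $0<x\le n-1$. Put $F_1=FT_n$. Since $\psi_{F_1/T_n}$ is convex and vanishes at $0$, it follows that
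\begin{equation}\label{growth}
\psi_{F_1/E}(r-c)\ge p\,\psi_{F_1/E}(r-c-1).
\end{equation}

Let $w\in U_{\tF}\up{\psi_{\tF/E}(r)}$. We have $\tF_1=\tF T_n$, so $\Gamma_E\up r\cap\Gamma_{\tF}=\Gamma_E\up r\cap\Gamma_{\tF_1}$. Hence $w$ is the norm of some $w_1\in U_{\tF_1}\up{\psi_{\tF_1/E}(r)}$. By \eqref{bdd2} and \eqref{growth}, the $p$-th root $\beta'_{F_1}(w_1)$ of $\beta_{F_1}(w_1)$ lies in $U_{F_1}\up{\psi_{F_1/E}(r-c-1)}$. By \eqref{herb} its norm $\beta'_F(w)$ lies in $U_F\up{\psi_{F/E}(r-c-1)}$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Reduction to a statement about regular systems}
Let $g$ be as in Theorem A, and put $L=P^{[1]}(p)$. Extend the embedding $\mu_L$ of proposition \ref{line} to $\iota:E_\sep\to K_\sep$. By equivariance, $\iota E\subset K$ and $\iota^*$ induces $\gamma$. By lemma \ref{scale} b), the extension $K/\iota E$ is separable.

Identify $E_\sep$ with $K_\sep$ by means of $\iota$. Then $K$ is a finite extension of $E$ with the same valuation, $\gamma(\sigma)=\sigma|_L$ and $\tF=KF$. Take $E_*=K\cap L$.

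Let $\rho:\Gamma_K\to\Gal(M/E)$ be the restriction map. By proposition \ref{sys}, the maps $\beta_F=g_F/\rho_F$ form a regular system. Since $g$ and $\rho$ agree on $E^{[1]}(p)\subset L$, it satisfies
\begin{equation}\label{null}
N_{F/E}\circ\beta_F=1\qquad(F\in\cF).
\end{equation}

\begin{prop}\label{triv}
Every regular system satisfying \eqref{null} is trivial.
\end{prop}

To prove this, note first that \eqref{null} implies $\Tr_{F/E}\circ d_F=0$, that is, $f_\beta(1)=0$. By proposition \ref{line} we have $f_\beta=0$. So $d_F=0$ for all $F$, whatever the choice of $t_n$ and $u_n$.

\subsection{The characteristic $p$ case}
By proposition \ref{key}, each $\beta_F$ takes values in $A_F^p$. By proposition \ref{root}, $\beta$ is the $p$-th power of a regular system. This system again satisfies \eqref{null}, because $A_E$ is torsion-free. Repeating the argument, we see that $\beta_F$ takes values in $\bigcap_nA_F^{p^n}=1$.

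\subsection{The mixed characteristic case}
Take $t_n=u_n=p^n$. For $w\in U_{\tF}$ close to $1$ we have $w^{p^n}=1+p^n(\log w+o(1))$, and similarly for $\beta_F(w)$. So proposition \ref{deriv} gives $\log\beta_F(w)=d_F(\log w)=0$. Hence $\beta_F(U_{\tF})$ is finite, and it consists of $p$-power roots of unity in $F$.

Let $F_n\in\cF$ be the unramified extension of $F$ of degree $p^n$. The union of the $F_n$ contains only finitely many $p$-power roots of unity, so $N_{F_n/F}$ kills all of them when $n$ is large. On the other hand, the norm $U_{\tF_n}\to U_{\tF}$ is surjective. Thus $\beta_F(U_{\tF})=1$ for all $F\in\cF$.

Now let $F\subset F_1$ in $\cF$. The element $b=\beta_{F_1}(\pi_{\tF_1})$ does not depend on the choice of the uniformiser. So it is fixed by $\Gal(F_1/F)$, and $b\in A_F$ by \eqref{h90}. By regularity, $\beta_F(\pi_{\tF})=b^{e_1}$, where $e_1$ is the ramification index of $\tF_1/\tF$. Since $L\supset E^{[1]}(p)$, the number $e_1$ can be made divisible by any power of $p$. Hence $\beta_F(\pi_{\tF})=1$, and proposition \ref{triv} follows. \qed

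\subsection{End of the proof of Theorem A}
We have shown that $g_F=\rho_F$ for all $F\in\cF$. By proposition \ref{conj} there is an $a\in A_L$ with $g(\sigma)=a\rho(\sigma)a^{-1}$. So $g=\mu^*$ for the admissible embedding $\mu=\iota a^{-1}$.

Let $\mu'$ be another admissible embedding inducing $g$. By lemma \ref{scale} b) it preserves $v$. Hence $\mu'|_L\in\cH(\gamma)$, and $\mu'|_L=\mu_L$ by proposition \ref{line}. Therefore $\mu'=\mu a'$, where $a'\in A_L$ commutes with $g(\Gamma_K)$. The group $\gamma(\Gamma_K)$ contains the infinite pro-$p$-group $H\up r$ for large $r$. So $a'=1$ by lemma \ref{nofix}. \qed

\section{Solvable quotients --- proof of Theorem B}

\subsection{Parts a) and b)}
For $m\ge3$ the field $P=E^{[m-2]}(p)$ is deeply ramified over $E$, and $P^{[2]}(p)=E^{[m]}(p)$. For $m\ge4$ the field $P=E^{[m-2]}$ is deeply ramified and contains the maximal tamely ramified extension of $E$. So $\Gal(E_\sep/P)$ is a pro-$p$-group, and $P^{[2]}(p)=E^{[m]}$.

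In either case let $g:\Gal(M'/K)\to\Gal(M/E)$ be the given filtered isomorphism. Apply Theorem A to its composition with the projection from $\Gamma_K$. We obtain a unique admissible embedding $\mu$, and $\mu(M)\subset M'$ by equivariance. In the same way $g^{-1}$ gives $\mu':M'\to M$. By uniqueness, $\mu'\mu$ and $\mu\mu'$ are the identity maps.

\subsection{A test for geometric automorphisms}
For $m=1$, inversion is a filtered automorphism. It is not geometric, since it does not fix the Frobenius element of the unramified quotient.

In the remaining cases we use the following observation. Suppose a geometric automorphism $\mu^*$ of $\Gal(M/E)$ is trivial on $A_E$. Then $\mu$ fixes $U_E$, so $\mu|_E=\id$ and $\mu^*$ is inner. In particular, $\mu^*$ acts with finite order on $A_F$ whenever $F/E$ is finite Galois and $F^{[1]}(p)\subset M$.

Note also that if $1\ne h\in\Gal(F/E)$, then the group $A_F^{h-1}$ of all elements $hw/w$ is not a torsion group. Indeed, it contains units different from $1$ and arbitrarily close to $1$.

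\subsection{The case $m=2$}
Let $G=\Gamma_E^{[2]}(p)$ or $\Gamma_E^{[2]}$, and let $A$ be its closed commutator subgroup. Choose a ramified cyclic extension $F/E$ of degree $p$ and an element $h\in G^{(1)}$ which acts non-trivially on $F$. The map $x\mapsto[h,x]$ is a $1$-cocycle with values in the abelian group $A$. So
$$g(x)=[h,x]^p\,x$$
is a continuous endomorphism of $G$.

It is the identity on $G/A$ and acts on $A$ as $1+p(h-1)$. This operator is invertible on the pro-$p$-part of $A$. On the prime-to-$p$ part it is the identity, because $h$ lies in a normal pro-$p$-subgroup. Thus $g$ is an automorphism. It maps each open normal subgroup into itself, hence onto itself. So it preserves all closed normal subgroups, and in particular it is filtered.

The group $A_F^{h-1}$ is a module over $\Z_p[\zeta_p]$, where $\zeta_p$ acts as $h$. On this module $g$ acts as $1+p(\zeta_p-1)$, which is not a root of unity. Since the module is not torsion, this action has infinite order. By n.7.2, $g$ is not geometric.

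\subsection{The group $\Gamma_E^{[3]}$}
Let $G=\Gamma_E^{[3]}$, and let $G'\supset A$ be its first and second closed derived subgroups. Then $A$ is an abelian pro-$p$-group. By the Schur--Zassenhaus theorem, the prime-to-$p$ part of $G'/A$ lifts to a closed subgroup $T\subset G'$, unique up to conjugation by $A$. We have $T\ne1$, because the tame quotient of $\Gamma_E$ is not abelian.

Since the order of $T$ is prime to $p$, we have $A=A^T\times B$ with $B=[A,T]$, and no quotient of the $T$-module $B$ has non-trivial invariants. The subgroups $AT$ and $B$ are normal in $G$. Let $Q$ be the normaliser of $T$. Then $G=AQ$ and $A\cap Q=A^T$, so $G=B\rtimes Q$. Define an automorphism of $G$ by
$$g(bq)=b^{1+p}q\qquad(b\in B,\ q\in Q).$$
It is trivial modulo $B$. So it preserves $G^{(0)}$ and is trivial on $A_E$.

Let $R$ be a closed normal pro-$p$-subgroup of $G$, let $bq\in R$ and let $\tau\in T$. The element
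$$[\tau,bq]=(\tau b\tau^{-1})\,[\tau,q]\,b^{-1}$$
lies in $R\cap BT$, which is contained in $B$. Since $[\tau,q]\in T$, we get $[\tau,q]=1$ and $[\tau,b]\in R$. Thus $b$ is $T$-invariant in $B/(B\cap R)$, whence $b\in R$. So $R=(R\cap B)(R\cap Q)$ and $g(R)=R$. Taking $R=G^{(x)}$ with $x>0$, we see that $g$ is filtered.

Let $F\subset E^{[2]}$ be a finite Galois extension of $E$ on which $T$ acts non-trivially. We have $[G_F,T]\subset AT\cap G_F$, and the latter group has the same image in $A_F$ as $A$. Hence $[A_F,T]=[[A_F,T],T]$ is the image of $B$. On this non-torsion group $g$ acts as the $(1+p)$-th power, which has infinite order. By n.7.2, $g$ is not geometric. This completes the proof of Theorem B. \qed

\section{The metabelian quotient --- proof of Theorem C}

Here $P=E$, $L=E^{[1]}(p)$, $H=A_E$ and $G=\Gamma_E^{[2]}(p)$.

\subsection{Part a)}
Let $\nu_g:E\to K$ be the embedding of proposition \ref{semi}. By \eqref{sl} it is determined by any non-zero element of $\cH(\gamma)$. If $g=\mu^*$, then $\mu|_L$ is such an element, so $\nu_g=\mu|_E$.

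Let $g'$ be a filtered isomorphism with target $\Gamma_K^{[2]}(p)$, and let $\phi,\phi'$ correspond to $g,g'$. By equivariance $\phi(L)\subset K^{[1]}(p)$, so $\phi'\phi$ is defined. It lies in the space $\cH$ attached to $gg'$ and is $\nu_{g'}\nu_g$-semilinear. Moreover $\phi'\phi(1)=\nu_{g'}(\phi(1))\phi'(1)\ne0$. Hence $\nu_{gg'}=\nu_{g'}\nu_g$. In particular $\nu_g$ is an isomorphism, with inverse $\nu_{g^{-1}}$.

\subsection{The automorphisms $g_\lambda$}
From now on $E=k((t))$ and $\Lambda=\Z_p[[H]]$. Choose a sequence $h_i\to1$ in $G$ whose images generate $H$ topologically. Every $\lambda\in1+I$ is a unit of $\Lambda$ and can be written as $1+\sum\lambda_i(h_i-1)$ with $\lambda_i\in\Lambda$. Fix such an expression and put
$$g_\lambda(x)=\Bigl(\prod_i[h_i,x]^{\lambda_i}\Bigr)x .$$
Since $\Lambda$ is commutative, the product is a $1$-cocycle with values in $A_L$. As in n.7.3, $g_\lambda$ is an automorphism of $G$ which preserves all closed normal subgroups and is trivial on $H$. It acts on $A_L$ and on every $A_F$, $F\in\cF$, as $\lambda$.

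\subsection{Description of regular systems}
After composing $g$ with a geometric isomorphism, we may assume that $K=E$ and $\nu_g=\id$. We are then in the situation of section 5, with $\alpha$ the automorphism of $H$ induced by $g$. Write $\ell=\ell_t$.

\begin{prop}\label{all}
We have $\alpha=\id$. Every regular system is given by the action of a unique element of $\Lambda$.
\end{prop}

\begin{proof}
Define the Cartier operator on $E_\sep$ by $\cC(\sum_{j<p}x_j^pt^j)=x_{p-1}$. It satisfies $\cC(a^px)=a\,\cC(x)$ and $\cC(\ell(w))=\ell(w)$. Its kernel on a finite extension $F$ of $E$ consists of the derivatives $dx/dt$, $x\in F$.

We first check that the $E^p$-span $V$ of $\ell(F^\times)$ is $F$. The subspace $V$ is closed, and $t^{-pn}\ell(1+t^{pn}x)\to dx/dt$. So $V$ contains the kernel of $\cC$ on $F$, and in particular $V\supset F^p$. Further, $\cC(V)$ is the $E$-span of $V$, which contains $EF^p=F$. Hence $V=F$.

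Let $\beta$ be a regular system. By proposition \ref{semi} the map $f_\beta$ is $E$-linear, and therefore so is $d_F$. By proposition \ref{key}, the $E$-linear equivariant map $D_F=(dt/d\varpi)\,d_F:\tF\to F$ satisfies
\begin{equation}\label{D}
D_F(\ell(w))=\ell(\beta_F(w)).
\end{equation}
Since the $\ell(w)$ span $\tF$ over $E^p$, the map $D_F$ commutes with $\cC$. Write $D_F=\sum a_\sigma\sigma$, where $\sigma$ runs over $\Gal(\tF/E)$ and $a_\sigma\in E_\sep$. Apply $\cC D_F=D_F\cC$ to the elements $x^pt^j$ with $x\in\tF$. The linear independence of automorphisms gives
$$\cC(a_\sigma t^j)=a_\sigma\,\cC(t^j)\qquad(0\le j<p).$$
These equations say that $a_\sigma=a_\sigma^p$. Thus $D_F\in\F_p[\Gal(\tF/E)]$.

For $\beta=(g_F)$ the maps $\beta_F$ are bijective, so $D_F(\tF)=F$ by \eqref{D}. Hence $F\subset\tF$, and these fields are equal because they have the same degree. For $\sigma\in H$ we have $D_F\sigma=\alpha(\sigma)D_F$ by equivariance, and $D_F\sigma=\sigma D_F$ because $H$ is abelian. So $\alpha=\id$.

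Return to an arbitrary regular system $\beta$. By \eqref{D} the $D_F$ commute with inclusions, so they define an element of $\F_p[[H]]$. Lift it to $\lambda_0\in\Lambda$. The maps $w\mapsto\beta_F(w)/w^{\lambda_0}$ form a regular system, and by \eqref{D} they take values in $A_F^p$. By proposition \ref{root}, this system is the $p$-th power of a regular system. Repeating the argument, we find that $\beta$ is given by an element $\lambda_0+p\lambda_1+\cdots$ of $\Lambda$.

Finally, suppose $\lambda\in\Lambda$ annihilates all $A_F$. Then $\lambda\bmod p$ annihilates all $\ell(w)$, hence all fields $F$, and so $\lambda\in p\Lambda$. The groups $A_F$ are torsion-free, so the same applies to $\lambda/p$. It follows that $\lambda=0$.
\end{proof}

\subsection{Part b)}
By proposition \ref{all}, the system $(g_F)$ is given by some $\lambda\in\Lambda$. Since $g_E=\alpha=\id$, we have $\lambda\in1+I$. By proposition \ref{conj}, $g$ differs from $g_\lambda$ by conjugation by an element of $A_L$. This proves the first assertion of b).

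The map $g\mapsto\lambda$ is a homomorphism from the group of filtered automorphisms with $\nu_g=\id$ onto $1+I$. Its kernel consists of inner automorphisms, and it maps the group of all inner automorphisms onto $H$. So $g\mapsto\nu_g^{-1}$ induces a homomorphism from the group of filtered outer automorphisms to $\Aut E$ with kernel $(1+I)/H$. Geometric automorphisms provide a section. \qed

\end{document}
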